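\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\HOD}{\textnormal{HOD}}
\newcommand{\AD}{\textnormal{AD}}
\newcommand{\ZFC}{\textnormal{ZFC}}
\newcommand{\Col}{\textnormal{Col}}
\newcommand{\Ord}{\textnormal{Ord}}
\newcommand{\ot}{\textnormal{ot}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\ee}{\sqsubseteq}
\newcommand{\ADV}{\(\AD^+ + V = L(P(\R))\)}

\begin{document}
\title{Supercompactness in HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}
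\maketitle

\section{Introduction}
G\"odel's model \(\HOD\) of hereditarily ordinal definable sets takes on a remarkably rigid structure under the Axiom of Determinacy. In \(L(\R)\), Woodin showed that \(\Theta\) is a Woodin cardinal of \(\HOD\) \cite{KW}, and Steel showed that \(\HOD\cap V_\Theta\) is a fine-structural model \cite{SteelHOD}. Stronger determinacy models have larger cardinals in their \(\HOD\), and a basic problem is to determine how far this goes. The crucial case is supercompactness.

\begin{defn*}
A cardinal \(\delta\) is {\it \(\lambda\)-supercompact} if there is an elementary embedding \(j : V\to M\) with critical point \(\delta\) such that \(j(\delta) > \lambda\) and \(M^\lambda\subseteq M\). The {\it finite levels of supercompactness} are the statements that \(\delta\) is \(\delta^{+n}\)-supercompact, for \(n < \omega\).
\end{defn*}

Under Steel's hypothesis of Hod Pair Capturing, \(\HOD\) is built from short extenders and has no nontrivial supercompactness at all \cite{SteelBook}. That hypothesis is a smallness assumption. Beyond it, Woodin and Neeman--Steel developed fine structure, conditional on iterability, at the finite levels \cite{WoodinUL,NS}. The first level these theories do not reach is a \(\delta^{+\omega}\)-supercompact cardinal \(\delta\). Woodin conjectured that the \(\HOD\)s of determinacy models pass this level and every other one, and he formulated an axiom saying that \(V\) resembles them.

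\begin{defn*}
\(V = \textnormal{Ultimate-}L\) asserts that there is a proper class of Woodin cardinals, and that each true \(\Sigma_2\) sentence holds in \((\HOD\cap V_\Theta)^{L(A,\R)}\) for some universally Baire set \(A\).
\end{defn*}

The conjecture was recently refuted.

\begin{thm*}[Poveda \cite{Poveda}]
If \(V = \textnormal{Ultimate-}L\), there is no supercompact cardinal.
\end{thm*}

Applied to rank initial segments, Poveda's theorem excludes a cardinal that is supercompact up to an inaccessible limit of Woodin cardinals. This leaves open whether \(\HOD\) can get past the finite levels. We show that it cannot.

\begin{thm*}[\ADV]
There is no \(\delta < \Theta\) that is \(\delta^{+\omega}\)-supercompact in \(\HOD\).
\end{thm*}

No form of mouse capturing is assumed, and the proof uses no fine structure. It has the following consequences.

\begin{cor*}[\ADV]
If \(\lambda < \Theta\) is a singular cardinal of \(\HOD\), then \((\lambda^+)^{\HOD}\) has countable cofinality.
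\end{cor*}

\begin{cor*}
If \(V = \textnormal{Ultimate-}L\), no cardinal \(\delta\) is \(\delta^{+\omega}\)-supercompact.
\end{cor*}

Most of the work takes place in ZFC. We call a real {\it certified} if, roughly, it is ordinal definable in a determinacy model coded by a universally Baire set. Every real of \(\HOD\) is certified in \(\HOD\). On the other hand, we prove that if \(\delta\) is \(\beth_\omega(\delta)\)-supercompact, then only countably many reals are certified.

This has two halves. In Section \ref{Counting}, we adapt Poveda's forcing with elementary substructures to a bounded degree of supercompactness. The result is that if uncountably many reals are certified, the stationary tower at \(\delta\) adds a new certified real, whose certificate is universally Baire only to a bounded degree. In Section \ref{Comparison}, we show that the tower adds no such real, by comparing the certificates produced by two mutually generic filters.

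The comparison is the new step. It requires the determinacy of a Wadge game, and for this one wants a Woodin cardinal within the range where the certificates are universally Baire. There are none between \(\delta\) and \(\beth_\omega(\delta)\). The ultrapower by a normal measure on \(\delta\), however, has Woodin cardinals between \(\delta\) and \((2^\delta)^+\), and we show that the certificates remain universally Baire over this ultrapower.

Section \ref{Determinacy} applies all this to \(\HOD\). When \(\delta\) lies at or above the largest Suslin cardinal, we use a reflection theorem of Woodin that is stated in \cite{GS} but whose proof is unpublished. It is not needed when there is no largest Suslin cardinal, as under \(\AD_\R\). Whether \(\HOD\) can reach the finite levels themselves is not settled here.

\section{Preliminaries}
\subsection{Notation and Conventions}
We work in ZFC until Section \ref{Determinacy}. A real is an element of \(\R = \omega^\omega\), and finite tuples of reals and integers are coded by reals. Trees are trees on \(\omega\times\Ord\). We freely use that the statements \(x\in p[T]\) and \(p[T]\cap p[S] = \emptyset\) are absolute between transitive models of \(\ZFC^-\).

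A set \(A\subseteq\R\) is {\it \(\gamma\)-universally Baire} if there are trees \(T\) and \(S\) such that \(A = p[T]\) and \(\Col(\omega,\gamma)\) forces \(p[S] = \R\setminus p[T]\). These sets are closed under Boolean operations and continuous preimages.

\begin{thm}[Neeman \cite{Neeman}]\label{Neeman}
If \(\gamma\) is a Woodin cardinal, every \(\gamma\)-universally Baire set is determined.
\end{thm}

We use two standard facts about the collapse. First, if \(|\mathbb Q|\leq\gamma\), then \(\mathbb Q\times\Col(\omega,\gamma)\) is forcing equivalent to \(\Col(\omega,\gamma)\). Second, by homogeneity, a subset of the ground model that is definable in a \(\Col(\omega,\gamma)\)-extension from ground model parameters belongs to the ground model.

\subsection{Certificates}
A {\it semiscale} on \(A\subseteq\R\) is a sequence \(\langle\leq_i : i < \omega\rangle\) of prewellorders of \(A\) with the following property: if \(x_m\in A\) converge to \(x\), and for each \(i\) the \(x_m\) are eventually \(\leq_i\)-equivalent, then \(x\in A\).

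Given a sequence \(\A = \langle A_n : n < \omega\rangle\) of sets of reals, let \((\R,\A)\) be second order arithmetic with a predicate for each \(A_n\). In the next definition, definable means definable over \((\R,\A)\) without parameters.

\begin{defn}
The sequence \(\A\) is {\it closed} if:
\begin{enumerate}[(1)]
\item Every definable set of reals is one of the \(A_n\).
\item Every definable relation is uniformized by a definable function.
\item Every \(A_n\) carries a semiscale such that \(\{(i,x,y) : x\leq_i y\}\) is definable.
\end{enumerate}
\end{defn}

A {\it Wadge class} is a nonempty \(\Gamma\subseteq P(\R)\), closed under complements and continuous preimages, on which Wadge reducibility is wellfounded and satisfies Wadge's Lemma. If \(\Gamma\subseteq\Gamma^*\) are Wadge classes, then \(\Gamma\) consists of the members of \(\Gamma^*\) of rank less than some ordinal.

\begin{defn}
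The sequence \(\A\) {\it defines} the real \(r\) if there are a Wadge class \(\Gamma\) and a limit ordinal \(\xi\) such that:
\begin{enumerate}[(1)]
\item \(A_0\) is the elementary diagram of \((L_\xi(\Gamma,\R),{\in},\Gamma)\), pulled back along a surjection from \(\R\).
\item \(r\) is definable over this structure from ordinals.
\end{enumerate}
We call \(\Gamma\) the {\it Wadge class of \(\A\)}.
\end{defn}

This is a first order property of \(r\) over \((\R,\A)\), with wellfoundedness expressed by the absence of descending sequences. Each member of \(\Gamma\) is a continuous preimage of \(A_0\).

\begin{lma}\label{Restriction}
Suppose \(\A\) is closed and defines \(r\) in a transitive model \(N\) of \(\textnormal{ZF} + \textnormal{DC}_\R\). Let \(N_0\) be a transitive model of \(\ZFC^- + \text{``\(\R\) exists''}\) such that \(r\in\R^{N_0}\subseteq N\) and the sequence \(\A_0 = \langle A_n\cap N_0 : n < \omega\rangle\) belongs to \(N_0\). Then in \(N_0\), \(\A_0\) is closed and defines \(r\).
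\begin{proof}
If \(f\) is a function definable over \((\R^N,\A)\), then \(\{(x,i,m) : f(x)(i) = m\}\) is one of the \(A_n\). Thus \(f(x)\in N_0\) for all \(x\in\text{dom}(f)\cap N_0\). By uniformization and the Tarski--Vaught test, \((\R^{N_0},\A_0)\prec(\R^N,\A)\). Whether a sequence is closed and defines \(r\) depends only on the theory of its structure with the parameter \(r\).
\end{proof}
\end{lma}

\begin{defn}
A {\it \(\lambda\)-certificate} for a real \(r\) is a sequence of pairs of trees \(\langle T_n,S_n : n < \omega\rangle\) such that \(\Col(\omega,\lambda)\) forces:
\begin{enumerate}[(1)]
\item \(p[S_n] = \R\setminus p[T_n]\) for all \(n\).
\item \(\langle p[T_n] : n < \omega\rangle\) is closed and defines \(r\).
\end{enumerate}
If there is one, \(r\) is {\it \(\lambda\)-certified}.
\end{defn}

An extension by a forcing of size at most \(\lambda\) is contained in a \(\Col(\omega,\lambda)\)-extension. By Lemma \ref{Restriction}, (1) and (2) therefore hold in every such extension.

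\subsection{The Stationary Tower}
Our reference is \cite{Larson}. A nonempty set \(b\) is {\it stationary} if every \(F : (\bigcup b)^{<\omega}\to\bigcup b\) has a closure point in \(b\). For inaccessible \(\delta\), the tower \(\PP = \PP_{<\delta}\) consists of the stationary sets in \(V_\delta\), with \(c\leq b\) if \(\bigcup b\subseteq\bigcup c\) and \(z\cap\bigcup b\in b\) for all \(z\in c\).

Fix a sufficiently large regular \(\Omega\). A {\it hull} is an \(X\prec H(\Omega)\) with \(\delta\in X\) and \(|X| < \delta\). We need the following standard facts.
\begin{enumerate}[(a)]
\item If \(b\in\PP\), any finitely many elements of \(H(\Omega)\) belong to a hull \(X\) with \(X\cap\bigcup b\in b\).
\item If \(X\) is a hull, \(u,b\in X\), \(b\subseteq P(u)\), and \(X\cap u\in b\), then \(b\) is stationary and \(\bigcup b = u\).
\item Suppose \(X\) is a hull, \(u\in X\), and \(Y\subseteq u\) is either a singleton or a nonempty set of size less than \(\delta\) closed under pairing. Then
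\[X[Y] = \{f(y) : f\in X,\ \text{dom}(f) = u,\ y\in Y\}\]
is a hull containing \(X\cup Y\).
\end{enumerate}

Write \(X\ee Y\) if \(X\subseteq Y\) and \(X\cap\delta\) is an initial segment of \(Y\cap\delta\). For hulls this implies \(X\cap V_\alpha = Y\cap V_\alpha\) for all \(\alpha\in X\cap\delta\). The union of a \(\ee\)-chain of fewer than \(\delta\) hulls is a hull that is \(\ee\)-above all of them. A set \(X\) {\it captures} \(D\subseteq\PP\) if \(X\cap\bigcup d\in d\) for some \(d\in D\cap X\). If a hull captures \(D\), so does every hull \(\ee\)-above it.

The next lemma is Woodin's; see \cite{Larson} and \cite[Lemma 2.8]{Poveda}.

\begin{lma}\label{Capturing}
Suppose \(\delta\) is \(2^\delta\)-supercompact, \(X\) is a hull, and \(D\in X\) is predense in \(\PP\). Then some hull \(Y\) with \(X\ee Y\) captures \(D\).
\begin{proof}
Let \(B\) be the set of \(Z\prec V_{\delta+1}\) of size less than \(\delta\) such that no \(Z'\prec V_{\delta+1}\) of size less than \(\delta\) with \(Z\ee Z'\) captures \(D\). We first show that \(B\) is not stationary in \(P(V_{\delta+1})\).

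Suppose it is, and let \(j : V\to N\) witness that \(\delta\) is \(2^\delta\)-supercompact. Then \(B\in j(\PP)\), so \(B\) is compatible with some \(d\in j(D)\). Applying (a) in \(N\) to a common extension, we get a hull \(Y\) of \(N\) containing \(d\) and \(j\restriction V_{\delta+1}\) such that \(Z = Y\cap V_{\delta+1}\in B\) and \(Y\cap\bigcup d\in d\). Let \(Z' = Y\cap j(V_{\delta+1})\). Then \(j(Z) = j[Z]\subseteq Z'\), and \(j(Z)\cap j(\delta) = Z'\cap\delta\) is an initial segment of \(Z'\cap j(\delta)\). Since \(Z'\) captures \(j(D)\), we have \(j(Z)\notin j(B)\), a contradiction.

By (b), \(Z = X\cap V_{\delta+1}\) is not in \(B\). Let \(Z'\) witness this, and let \(Y = X[Z'\cap V_\delta]\). For each function \(f\in X\), the set \(f\cap(V_\delta\times V_\delta)\) belongs to \(Z\subseteq Z'\). Hence \(Y\cap V_\delta = Z'\cap V_\delta\), and \(Y\) is as required.
\end{proof}
\end{lma}

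\section{Comparing Certificates}\label{Comparison}
Throughout this section, \(\delta\) is \(2^\delta\)-supercompact, \(\lambda = 2^\delta\), and \(k : V\to M\) is the ultrapower by a normal measure on \(\delta\). Thus \(V_{\delta+1}\subseteq M\), \(M^\delta\subseteq M\), and \(k(\delta) < \lambda^+\).

\subsection{Lifting the Ultrapower}
We begin with a standard factorization of the tower.

\begin{lma}\label{Lifting}
Suppose \(G\subseteq\PP\) is \(V\)-generic. There is a partial order \(\mathbb Q\in M[G]\) such that for any \(V[G]\)-generic \(H\subseteq\mathbb Q\), the embedding \(k\) extends to an elementary \(k : V[G]\to M[G']\), where \(G'\subseteq k(\PP)\) is an \(M\)-generic filter with a \(\mathbb Q\)-name in \(M[G]\).
\begin{proof}
Let \(a\) be the set of \(Z\subseteq V_{\delta+1}\) of size less than \(\delta\) that capture every predense \(D\subseteq\PP\) belonging to \(Z\). For \(b\in\PP\), let
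\[a_b = \{Z\in a : Z\cap\textstyle\bigcup b\in b\}\]
These sets belong to \(M\).

Each \(a_b\) is stationary in \(P(V_{\delta+1})\). Indeed, given \(F : V_{\delta+1}^{<\omega}\to V_{\delta+1}\), take a hull \(X\) with \(F,b\in X\) and \(X\cap\bigcup b\in b\). Repeated use of Lemma \ref{Capturing} gives a hull \(Y\) with \(X\ee Y\) that captures every predense set in \(Y\). Then \(Y\cap V_{\delta+1}\) is in \(a_b\) and is closed under \(F\). In particular \(a_b\) is stationary in \(M\), so \(a,a_b\in k(\PP)\).

In \(M\), the map \(b\mapsto a_b\) is a complete embedding of \(\PP\) into the part of \(k(\PP)\) below \(a\). It clearly preserves order and incompatibility. Suppose \(D\subseteq\PP\) is predense and \(c\leq a\). Almost every \(z\in c\) contains \(D\), and so captures it. By Fodor's Lemma in \(M\), a single \(d\in D\) witnesses this for a stationary subset of \(c\), and this subset extends \(a_d\).

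Let \(\mathbb Q\) be the quotient by \(G\). A generic for \(\mathbb Q\) gives an \(M\)-generic \(G'\subseteq k(\PP)\) that contains \(a_b\) for every \(b\in G\). Since \(a_b\leq b = k(b)\), we have \(k[G]\subseteq G'\), and so \(k\) lifts.
\end{proof}
\end{lma}

The next proposition is the heart of the comparison. The trees of a certificate need not belong to any small extension of \(M\), so we build new ones. The passage from a semiscale to a ground model tree follows Woodin's condensation argument for term relations.

\begin{prp}\label{Descent}
Suppose \(G\subseteq\PP\) is \(V\)-generic and \(\langle T_n,S_n : n < \omega\rangle\) is a \(\lambda\)-certificate in \(V[G]\). Let \(K\) be \(V[G]\)-generic for a partial order in \(V_{\delta+1}\), and set \(W = V[G][K]\) and \(M_1 = M[G][K]\). Then \(W\) and \(M_1\) have the same reals, and for all \(n < \omega\) and \(\gamma < k(\delta)\), the set \(p[T_n]\cap W\) is \(\gamma\)-universally Baire in \(M_1\).
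\begin{proof}
Every real of \(W\) has a name in \(V_{\delta+1}\subseteq M\), which gives the first assertion.

Let \(h\subseteq\Col(\omega,\gamma)\) be \(W\)-generic. Since \(|\gamma|\leq\lambda\), the model \(W[h]\) is an extension of \(V[G]\) by a forcing of size at most \(\lambda\). So in \(W[h]\), the sets \(A_n = p[T_n]\) form a closed sequence, and \(p[S_n]\) is the complement of \(A_n\).

\begin{clm}
Each \(A_n\cap M_1[h]\) is definable over \(M_1[h]\) from parameters in \(M_1\).
\end{clm}
\begin{proof}
Fix a real \(x\in M_1[h]\). Let \(H\subseteq\mathbb Q\) be \(W[h]\)-generic, and lift \(k\) as in Lemma \ref{Lifting}. The trees \(k(T_n)\) and \(k(S_n)\) have \(\mathbb Q\)-names in \(M[G]\), and their projections are disjoint by elementarity and absoluteness. Applying \(k\) to branches,
\[p[T_n]\subseteq p[k(T_n)]\qquad\text{and}\qquad p[S_n]\subseteq p[k(S_n)]\]
Since \(x\) lies in \(p[T_n]\cup p[S_n]\), it follows that \(x\in A_n\) if and only if \(x\in p[k(T_n)]\). The latter is absolute to \(M_1[h][H]\). Now \(H\) could have been chosen to contain any given condition. Therefore \(x\in A_n\) if and only if \(\mathbb Q\) forces over \(M_1[h]\) that \(x\in p[k(T_n)]\).
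\end{proof}

Fix \(n\). In \(W[h]\), there is a semiscale \(\langle\leq_i : i < \omega\rangle\) on \(A_n\) that is coded by some \(A_m\). By the claim, its restriction to \(M_1[h]\) is definable there from parameters in \(M_1\). Let \(\varphi_i : A_n\cap M_1[h]\to\Ord\) be the rank function of the restriction of \(\leq_i\), and let
\[U = \{(x\restriction l,\langle\varphi_i(x) : i < l\rangle) : x\in A_n\cap M_1[h],\ l < \omega\}\]
By homogeneity, \(U\in M_1\). Clearly \(A_n\cap M_1[h]\subseteq p[U]\).

Conversely, suppose \((y,f)\in W[h]\) is a branch through \(U\). For each \(l\), choose \(x_l\in A_n\cap M_1[h]\) witnessing that \((y\restriction l,f\restriction l)\in U\). The \(x_l\) converge to \(y\) and are eventually \(\leq_i\)-equivalent for each \(i\). So \(y\in A_n\). This shows that \(p[U]\cap M_1[h] = A_n\cap M_1[h]\).

The complement of \(A_n\) also occurs in the sequence, so the same construction gives a tree \(U'\in M_1\) for it. Then \(U\) and \(U'\) project to complements in \(M_1[h]\), and by homogeneity \(\Col(\omega,\gamma)\) forces this over \(M_1\). Finally, \(p[U]\cap M_1 = p[T_n]\cap W\).
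\end{proof}
\end{prp}

\subsection{No New Certified Reals}
\begin{thm}\label{NoNew}
Suppose \(\delta\) is \(2^\delta\)-supercompact and \(\lambda = 2^\delta\). If \(G\subseteq\PP_{<\delta}\) is \(V\)-generic, then every real that is \(\lambda\)-certified in \(V[G]\) belongs to \(V\).
\begin{proof}
Suppose some condition forces that \(\dot r\) is \(\lambda\)-certified and not in \(V\). Let \(G\) and \(G^*\) be mutually generic filters containing this condition. Let \(r\) and \(r^*\) be the two values of \(\dot r\), with certificates \(\langle T_n,S_n\rangle\in V[G]\) and \(\langle T^*_n,S^*_n\rangle\in V[G^*]\). Let \(g\subseteq\Col(\omega,\delta)\) be \(V[G][G^*]\)-generic, and put
\[W = V[G][G^*][g]\qquad M_1 = M[G][G^*][g]\]
Then \(W\) is a \(\Col(\omega,\delta)\)-extension of \(V[G]\) and also of \(V[G^*]\). In \(W\), the projections of the two certificates define \(r\) and \(r^*\). Let \(\Gamma\) and \(\Gamma^*\) be their Wadge classes.

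A \(2^\delta\)-supercompact cardinal is a limit of Woodin cardinals \cite[\S 26]{Kanamori}. So \(M\) has a Woodin cardinal \(\gamma\) with \(\delta < \gamma < k(\delta)\), and \(\gamma\) remains Woodin in \(M_1\). By Proposition \ref{Descent}, applied to \(G\) and to \(G^*\), every set in \(\Gamma\cup\Gamma^*\) is \(\gamma\)-universally Baire in \(M_1\).

We claim \(\Gamma\subseteq\Gamma^*\) or \(\Gamma^*\subseteq\Gamma\). If not, fix \(B\in\Gamma\setminus\Gamma^*\) and \(B^*\in\Gamma^*\setminus\Gamma\). Consider the game in which I plays a real \(x\), II plays a real \(y\), and II wins when \(x\in B\leftrightarrow y\in B^*\). By Theorem \ref{Neeman} it is determined in \(M_1\), and hence in \(W\), which has the same reals. A winning strategy reduces \(B\) to \(B^*\), or else reduces \(B^*\) to the complement of \(B\). Either is a contradiction.

By symmetry, assume \(\Gamma\subseteq\Gamma^*\). Then \(\Gamma\) is definable from \(\Gamma^*\) and an ordinal, and \(r\) is definable from \(\Gamma\) and ordinals. So \(r\) is definable in \(W\) from \(T^*_0\) and ordinals, and by homogeneity \(r\in V[G^*]\). But then \(r\in V[G]\cap V[G^*] = V\), a contradiction.
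\end{proof}
\end{thm}

\section{Counting Certified Reals}\label{Counting}
In this section we prove the main ZFC theorem.

\begin{thm}\label{Countable}
Suppose \(\nu = \beth_\omega(\delta)\) and \(\delta\) is \(\nu\)-supercompact. Then only countably many reals are \(2^\nu\)-certified.
\end{thm}

Fix such a \(\delta\), and set
\[\lambda = 2^\delta\qquad\theta = 2^\nu\qquad E = H(\nu)\]
Since \(\nu\) is a strong limit cardinal of countable cofinality, \(\theta = \nu^\omega\). An embedding witnessing \(\nu\)-supercompactness therefore witnesses \(\theta\)-supercompactness, so \(P_\delta(\theta)\) carries a fine \(\delta\)-complete ultrafilter. We take \(\Omega > 2^{2^\theta}\) large enough that every \(\theta\)-certified real has a \(\theta\)-certificate in \(H(\Omega)\). Being a certificate is absolute between \(H(\Omega)\) and \(V\), and likewise in small forcing extensions.

\subsection{A Generic Hull}
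The forcing of this subsection and the ideas behind its two lemmas are due to Poveda \cite[\S 2]{Poveda}. We give the proofs since we must keep track of how much supercompactness they use.

Let \(\mathbb X\) be the set of hulls. Let \(\mathbb Y\) be the set of \(Y\prec E\) with \(\delta\in Y\) and \(|Y| < \delta\). In both partial orders, \(Y\) is stronger than \(X\) if \(X\ee Y\). Note that \(|\mathbb Y|\leq\theta\), and that \(\mathbb Y\) is definable in \(H(\Omega)\) from \(\delta\).

\begin{lma}\label{Projection}
The map \(X\mapsto X\cap E\) is a projection from \(\mathbb X\) to \(\mathbb Y\).
\begin{proof}
The map preserves the order. Given \(X\in\mathbb X\) and \(Y\in\mathbb Y\) with \(X\cap E\ee Y\), it suffices to show that \(X[Y]\cap E = Y\). Suppose \(f\in X\), \(y\in Y\), and \(f(y)\in E\). For some \(n\), both \(y\) and \(f(y)\) belong to \(E_n = H(\beth_n(\delta)^+)\). The function \(f\cap(E_n\times E_n)\) belongs to \(X\cap E\subseteq Y\), and so \(f(y)\in Y\).
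\end{proof}
\end{lma}

This is where the limit \(\beth_\omega(\delta)\) is needed.

Suppose \(K\subseteq\mathbb X\) is \(V\)-generic. Then \(X_\infty = \bigcup K\) is an elementary substructure of \(H(\Omega)^V\). Let \(N\) be its transitive collapse, and write \(\bar x\) for the collapse of \(x\in X_\infty\). Let
\[g = \{\bar b : b\in\PP\cap X_\infty\text{ and }X_\infty\cap\textstyle\bigcup b\in b\}\]
Note that \(X_\infty\cap V_\alpha = X\cap V_\alpha\) whenever \(X\in K\) and \(\alpha\in X\cap\delta\).

\begin{lma}\label{GenericHull}
The set \(g\) is an \(N\)-generic filter on \(\bar\PP\). Moreover there is a \(Z\prec H(\Omega)^V\) such that \(V_\delta\cup\theta\subseteq Z\) and every subset of \(\theta\) that belongs to \(Z\) belongs to \(N[g]\).
\begin{proof}
Clearly \(g\) is upwards closed. If \(\bar b,\bar c\in g\), the set of \(z\subseteq\bigcup b\cup\bigcup c\) with \(z\cap\bigcup b\in b\) and \(z\cap\bigcup c\in c\) is stationary by (b), and its collapse is a common extension in \(g\). By Lemma \ref{Capturing} and the genericity of \(K\), the filter \(g\) meets every dense set in \(N\).

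\begin{clm}
Each \(\xi < \theta\) belongs to some \(y\in X_\infty\cap P_\delta(\theta)\), and \(\ot(X_\infty\cap\delta) = \delta\).
\end{clm}
\begin{proof}
Let \(X\) be a hull, and let \(\mathcal U\in X\) be a fine \(\delta\)-complete ultrafilter on \(P_\delta(\theta)\). Choose \(y\in\bigcap(\mathcal U\cap X)\) containing \(\xi\) and \(\sup(X\cap\delta)\). Suppose \(f\in X\) and \(f(y) < \alpha\) for some \(\alpha\in X\cap\delta\). Then \(\{z : f(z) < \alpha\}\in\mathcal U\), so \(f\) is constant on a set in \(\mathcal U\cap X\), and hence \(f(y)\in X\). Thus \(X\ee X[\{y\}]\).

The new hull contains \(y\). It also contains \(\sup(y\cap\delta)\), which is not in \(X\). Iterating, \(X\) has extensions whose intersection with \(\delta\) has any large order type below \(\delta\). The claim follows by genericity.
\end{proof}

For \(\alpha\in X_\infty\cap\delta\), let \(s_\alpha = X_\infty\cap V_\alpha\), which belongs to \(V\). Let
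\[Z = \{f(s_\alpha) : \alpha\in X_\infty\cap\delta,\ f\in X_\infty,\ \text{dom}(f) = P(V_\alpha)\}\]
Since \(s_\alpha = s_\beta\cap V_\alpha\) for \(\alpha < \beta\), the Tarski--Vaught test gives \(X_\infty\subseteq Z\prec H(\Omega)^V\). By the claim, every ordinal below \(\delta\) has the form \(\ot(s_\alpha\cap\beta)\) with \(\beta < \alpha\) in \(X_\infty\). So \(\delta\subseteq Z\). It follows that \(V_\delta\subseteq Z\), and that every element of \(Z\) of size less than \(\delta\) is a subset of \(Z\). By the claim again, \(\theta\subseteq Z\).

In \(N[g]\), form the generic ultrapower of \(N\) by \(g\). By (b), a set \(b\subseteq P(V_\alpha)\) in \(X_\infty\) satisfies \(\bar b\in g\) whenever \(s_\alpha\in b\). Therefore \([\bar f]\mapsto f(s_\alpha)\) is an isomorphism from this ultrapower onto \(Z\). The ordinals of the ultrapower below the image of \(\bar\theta\) form a wellordered set in \(N[g]\), of order type \(\theta\). Since \(N[g]\) satisfies \(\ZFC^-\), it contains the collapsing map of this wellorder. It therefore contains every subset of \(\theta\) that belongs to \(Z\).
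\end{proof}
\end{lma}

\subsection{Transferring a Certificate}
The trees of a \(\theta\)-certificate may be too large to be coded by a subset of \(\theta\). We need them to handle only certain reals, however, and by Lemma \ref{Projection} those reals are added by a forcing of size \(\theta\).

Suppose \(K_*\subseteq\mathbb Y\) is \(V\)-generic, and let \(Y_\infty = \bigcup K_*\). Write \(\bar x\) for the image of \(x\in Y_\infty\) under the transitive collapse, and define \(g\) from \(Y_\infty\) by the formula above. If \(K_*\) is the projection of \(K\), then \(Y_\infty = X_\infty\cap E\), and so these notations agree with the previous ones.

Let \(\mathbb S\) be the two-step iteration that adds \(K_*\) and then a generic \(h\subseteq\Col(\omega,\bar\lambda)\). It has a dense subset of size at most \(\theta\). For \(\sigma\in E\), let \(\tau_\sigma\) be an \(\mathbb S\)-name for the value of \(\bar\sigma\) under \(g\times h\) if \(\sigma\in Y_\infty\) and this value is a real, and for the zero real otherwise. We can take \(\mathbb S\) and \(\langle\tau_\sigma : \sigma\in E\rangle\) to be definable in \(H(\Omega)\) from \(\delta\).

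\begin{defn}
A {\it reduction} of a \(\theta\)-certificate \(\langle T_n,S_n\rangle\) is a sequence \(\langle T'_n,S'_n\rangle\) of pairs of trees on \(\omega\times\theta\) such that:
\begin{enumerate}[(1)]
\item Some injection \(\theta\to\Ord\), applied coordinatewise, maps each \(T'_n\) into \(T_n\) and each \(S'_n\) into \(S_n\).
\item For all \(\sigma\in E\) and \(n < \omega\), \(\mathbb S\) forces \(\tau_\sigma\in p[T'_n]\cup p[S'_n]\).
\end{enumerate}
\end{defn}

\begin{lma}\label{Reduction}
Every \(\theta\)-certificate has a reduction.
\begin{proof}
For each \(\sigma\) and \(n\), \(\mathbb S\) forces \(\tau_\sigma\in p[T_n]\cup p[S_n]\). Choose a name for a branch witnessing this. Each coordinate of the branch has at most \(\theta\) possible values. Since \(|E| = \nu\), all these values lie in one set \(I\) of ordinals of size \(\theta\). Restrict the trees to \(I\), and copy them along a bijection between \(I\) and \(\theta\).
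\end{proof}
\end{lma}

\begin{proof}[Proof of Theorem \ref{Countable}]
Assume towards a contradiction that uncountably many reals are \(\theta\)-certified. Fix a countable hull \(X_0\) and a \(\theta\)-certified real \(r\notin X_0\). Let \(K\subseteq\mathbb X\) be \(V\)-generic with \(X_0\in K\), let \(K_*\) be its projection, and let \(N\), \(g\), and \(Z\) be as in Lemma \ref{GenericHull}. The reals of \(N\) are those of \(X_0\), so \(r\notin N\).

Since \(r\in V_\delta\subseteq Z\prec H(\Omega)^V\), Lemma \ref{Reduction} gives a \(\theta\)-certificate \(\langle T_n,S_n\rangle\) for \(r\) with a reduction \(\langle T'_n,S'_n\rangle\in Z\). The reduction and \(r\) are coded by subsets of \(\theta\) in \(Z\), so both belong to \(N[g]\).

We claim that in \(N[g]\), the reduction is a \(\bar\lambda\)-certificate for \(r\). Let \(h\subseteq\Col(\omega,\bar\lambda)\) be \(V[K]\)-generic. Then \((K_*,h)\) is \(V\)-generic for \(\mathbb S\). Hence in \(V[K_*][h]\), the sets \(A_n = p[T_n]\) form a closed sequence that defines \(r\), and \(p[S_n]\) is the complement of \(A_n\).

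Nice \(\PP\times\Col(\omega,\lambda)\)-names for reals belong to \(E\). So each real of \(N[g][h]\) is the value of \(\bar\sigma\) for some \(\sigma\in X_\infty\cap E\), and is therefore the value of \(\tau_\sigma\). In particular, it belongs to \(V[K_*][h]\) and to \(p[T'_n]\cup p[S'_n]\). Since \(p[T'_n]\subseteq p[T_n]\) and \(p[S'_n]\subseteq p[S_n]\), the trees \(T'_n\) and \(S'_n\) project in \(N[g][h]\) to \(A_n\cap N[g][h]\) and its complement. By Lemma \ref{Restriction}, these projections form a closed sequence that defines \(r\) in \(N[g][h]\). As \(h\) can be chosen to contain any condition, the claim follows.

The conclusion of Theorem \ref{NoNew} is a first order statement about \(\delta\) that is true in \(H(\Omega)^V\). By elementarity it holds of \(\bar\delta\) in \(N\). Applying it to \(g\), we obtain \(r\in N\), a contradiction.
\end{proof}

\section{HOD under Determinacy}\label{Determinacy}
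\subsection{Every Real Is Certified}
We use three theorems of Woodin that hold under \ADV\ for every real \(r\) \cite{LarsonAD,ST}. The pointclass \(\Sigma^2_1(r)\) has the scale property. Every true \(\Sigma^2_1(r)\) statement has a \(\Delta^2_1(r)\) witness. Every true \(\Sigma_1\) statement about \(\R\) and \(r\) holds in a transitive model that contains \(\R\) and is a surjective image of \(\R\).

\begin{lma}[\ADV]\label{ODSequence}
For every real \(r\in\HOD\), there is a closed sequence \(\A\) that defines \(r\), together with a sequence of trees \(\langle T_n,S_n\rangle\in\HOD\) such that \(A_n = p[T_n] = \R\setminus p[S_n]\) for all \(n\).
\begin{proof}
Consider the statement that for some Wadge class \(\Gamma\) and limit ordinal \(\xi\), the real \(r\) is definable over \((L_\xi(\Gamma,\R),{\in},\Gamma)\) from ordinals. It is \(\Sigma_1\) in \(\R\) and \(r\), and it is true with \(\Gamma = P(\R)\). So it has a witness whose diagram is coded by a set of reals. The existence of such a code is \(\Sigma^2_1(r)\), so there is a \(\Delta^2_1(r)\) code. Let \(A_0\) be the one with the least index.

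Let \(A_1,A_2,\dots\) list the \(\Delta^2_1(r)\) sets according to their least indices. The class \(\Delta^2_1(r)\) is closed under first order definability. By the scale property, its members have \(\Delta^2_1(r)\) scales and \(\Delta^2_1(r)\) uniformizations. So \(\A\) is closed. Let \(T_n\) and \(S_n\) be the trees of the \(\Delta^2_1(r)\) scales of least index on \(A_n\) and its complement. The resulting sequence is definable from \(r\).
\end{proof}
\end{lma}

By theorems of Harrington--Kechris \cite{HK} and Woodin \cite{WoodinUnique}, if \(\theta\) is less than a Suslin cardinal, there is exactly one normal fine countably complete ultrafilter on \(P_{\omega_1}(\theta)\). In particular, it is ordinal definable.

\begin{prp}[\ADV]\label{AllCertified}
Suppose \(\theta\) is an infinite cardinal of \(\HOD\) that is less than a Suslin cardinal. Then in \(\HOD\), every real is \(\theta\)-certified.
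\begin{proof}
Fix a real \(r\in\HOD\), and let \(\vec T = \langle T_n,S_n\rangle\) be given by Lemma \ref{ODSequence}. For \(\sigma\in P_{\omega_1}(\theta)\) infinite, the model \(\HOD_\sigma\) contains only countably many subsets of \(\ot(\sigma)\). So every condition in \(\Col(\omega,\ot(\sigma))\) belongs to a \(\HOD_\sigma\)-generic filter \(h\in V\). Applying Lemma \ref{Restriction} to \(V\) and \(\HOD_\sigma[h]\), we see that \(\vec T\) is an \(\ot(\sigma)\)-certificate for \(r\) in \(\HOD_\sigma\).

Let \(\mu\) be the normal fine ultrafilter on \(P_{\omega_1}(\theta)\). Form the ultraproduct of the models \(\HOD_\sigma\) by \(\mu\), using only ordinal definable functions. \L o\'s's Theorem holds since the factors are uniformly definably wellordered. The ultraproduct is wellfounded since \(\mu\) is countably complete and the functions are wellordered. Let \(H^*\) be its transitive collapse. Since \(\mu\) is ordinal definable, \(H^*\subseteq\HOD\).

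By normality, \(\sigma\mapsto\ot(\sigma)\) represents \(\theta\), and each \(A\in P(\theta)\cap\HOD\) is represented by
\[\sigma\mapsto\{\ot(\sigma\cap\alpha) : \alpha\in A\cap\sigma\}\]
By \L o\'s's Theorem, the constant function \(\vec T\) represents a \(\theta\)-certificate for \(r\) in \(H^*\). Since \(H^*\) and \(\HOD\) have the same subsets of \(\theta\), the models \(H^*[h]\) and \(\HOD[h]\) have the same reals for any \(\HOD\)-generic \(h\subseteq\Col(\omega,\theta)\). So the same trees form a \(\theta\)-certificate for \(r\) in \(\HOD\).
\end{proof}
\end{prp}

\subsection{The Main Theorem}
To treat cardinals beyond the Suslin cardinals, we quote the following from \cite[\S 2]{GS}.

\begin{thm}[Woodin]\label{Strong}
Assume \ADV, and suppose \(\kappa\) is the largest Suslin cardinal. For every \(\eta < \Theta\), there is a normal measure \(U\) on \(\kappa\) such that \(j_U(\kappa) > \eta\) and \(P(\eta)\cap j_U(\HOD) = P(\eta)\cap\HOD\).
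\end{thm}

We also use Kunen's theorems that every countably complete filter on an ordinal below \(\Theta\) extends to a countably complete ultrafilter, and that every such ultrafilter is ordinal definable \cite{SteelDM}.

\begin{thm}[\ADV]\label{Beth}
There is no \(\delta < \Theta\) that is \(\beth_\omega(\delta)\)-supercompact in \(\HOD\).
\begin{proof}
Suppose there is, and let \(\delta\) be the least one. Let \(\theta = (2^{\beth_\omega(\delta)})^{\HOD}\). Since \(\Theta\) is a strong limit cardinal in \(\HOD\), we have \(\theta < \Theta\). We claim that \(\theta\) is less than a Suslin cardinal.

Under \(\AD^+\), the Suslin cardinals are closed below \(\Theta\). So if there is no largest one, they are cofinal in \(\Theta\) and the claim is clear. Suppose \(\kappa\) is the largest. Apply Theorem \ref{Strong} to an \(\eta < \Theta\) so large that \(\HOD\cap V_{\delta+\omega+5}\) is coded in \(\HOD\) by a subset of \(\eta\). Then in \(j_U(\HOD)\), the cardinal \(\delta < j_U(\kappa)\) is \(\beth_\omega(\delta)\)-supercompact. Since \(j_U\restriction\HOD\) is elementary, the minimality of \(\delta\) gives \(\delta < \kappa\). As \(U\cap\HOD\in\HOD\), the cardinal \(\kappa\) is inaccessible in \(\HOD\). So \(\theta < \kappa\).

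By Proposition \ref{AllCertified}, \(\HOD\) satisfies that every real is \(\theta\)-certified. This contradicts Theorem \ref{Countable}, applied in \(\HOD\).
\end{proof}
\end{thm}

The cardinal arithmetic is removed by means of the Ultrapower Axiom (UA). Woodin proved that under \ADV, \(\HOD\) satisfies UA; see \cite[\S 2]{GS}. We need two of its consequences.

\begin{thm}[Goldberg]\label{UA}
Assume \(\ZFC + \textnormal{UA}\).
\begin{enumerate}[(1)]
\item If \(\lambda\) is a limit of regular cardinals that carry uniform countably complete ultrafilters, then \textnormal{GCH} holds at all sufficiently large cardinals below \(\lambda\).
\item If \(\lambda^+\) carries a uniform countably complete ultrafilter, then it carries one whose ultrapower is closed under \(\lambda^+\)-sequences.
\end{enumerate}
\end{thm}

Part (1), and part (2) for regular \(\lambda\) and for \(\lambda\) of countable cofinality, are proved in \cite{GoldbergCC}. The general case of (2) is in \cite[Chapter 7]{GoldbergUA}.

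\begin{thm}[\ADV]\label{Main}
There is no \(\delta < \Theta\) that is \(\delta^{+\omega}\)-supercompact in \(\HOD\).
\begin{proof}
Work in \(\HOD\), and suppose \(\delta < \Theta\) is \(\delta^{+\omega}\)-supercompact. Each \(\delta^{+n}\) carries a uniform countably complete ultrafilter. By Theorem \ref{UA} (1), \(\delta^{+\omega}\) is a strong limit cardinal, and so it equals \(\beth_\omega(\delta)\). This contradicts Theorem \ref{Beth}.
\end{proof}
\end{thm}

\subsection{Some Applications}
\begin{cor}[\ADV]
If \(\lambda < \Theta\) is a singular cardinal of \(\HOD\), then \((\lambda^+)^{\HOD}\) has countable cofinality.
\begin{proof}
Otherwise the tail filter on \((\lambda^+)^{\HOD}\) is countably complete. By Kunen's theorems, it extends to a countably complete ultrafilter whose restriction to \(\HOD\) belongs to \(\HOD\).

Work in \(\HOD\). By Theorem \ref{UA} (2), there is an elementary embedding with critical point \(\delta\leq\lambda^+\) into a model closed under \(\lambda^+\)-sequences. Since \(\delta\) is measurable and \(\lambda\) is singular, \(\delta < \lambda\), and so \(\delta^{+\omega}\leq\lambda\). By \cite[Proposition 23.15]{Kanamori}, \(\delta\) is \(\lambda^+\)-supercompact. This contradicts Theorem \ref{Main}.
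\end{proof}
\end{cor}

\begin{cor}[ZFC]\label{Ultimate}
If \(V = \textnormal{Ultimate-}L\), no cardinal \(\delta\) is \(\delta^{+\omega}\)-supercompact.
\begin{proof}
The existence of such a cardinal is \(\Sigma_2\). Given a proper class of Woodin cardinals, \(L(A,\R)\) satisfies \(\AD^+\) for every universally Baire \(A\). Apply Theorem \ref{Main} in \(L(A,\R)\).
\end{proof}
\end{cor}

Our last application does not depend on Theorem \ref{Strong}.

\begin{cor}[ZFC]\label{Sealed}
Suppose there is a proper class of Woodin cardinals and some \(\delta\) is \(\beth_\omega(\delta)\)-supercompact. Then only countably many reals belong to a model of the form \(\HOD^{L(A,\R)}\) with \(A\) universally Baire.
\begin{proof}
Suppose \(r\in\HOD^{L(A,\R)}\). Apply Lemma \ref{ODSequence} in \(L(A,\R)\) to get a closed sequence \(\A\) that defines \(r\), and let \(B\) be the join of \(\A\). By theorems of Woodin \cite{Larson,SteelDM}, \(B\) is universally Baire, and \((\R,B)\) is an elementary substructure of its canonical extension to any set generic extension. Thus \(r\) is \(\theta\)-certified for every \(\theta\). Now apply Theorem \ref{Countable}.
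\end{proof}
\end{cor}

Under \(V = \textnormal{Ultimate-}L\), every real belongs to one of these models \cite{WoodinUL}. Moreover UA holds, since its failure is \(\Sigma_2\). So Corollary \ref{Sealed} and Theorem \ref{UA} (1) give a second proof of Corollary \ref{Ultimate}.

\section{Questions}
Theorem \ref{NoNew} needs only \(2^\delta\)-supercompactness. The limit \(\beth_\omega(\delta)\) enters through Lemma \ref{Projection}, whose proof breaks down if \(E\) is replaced by \(H(\beth_n(\delta)^+)\). We do not know whether this reflects a real boundary.

\begin{qst}[\ADV]\leavevmode
\begin{enumerate}[(1)]
\item Can some \(\delta < \Theta\) be \(\delta^+\)-supercompact in \(\HOD\)? Can it be \(\delta^{+n}\)-supercompact for every \(n\)?
\item Does Theorem \ref{Main} hold for \(\HOD_s\) when \(s\) is a countable sequence of ordinals? These models satisfy UA by \cite{GS}, but we do not know that their reals are certified.
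\end{enumerate}
\end{qst}

\end{document}
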